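\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lap}{\bigtriangleup}

\begin{document}
\title[Rigidity by linear theory]{A short proof of rigidity for semiconvex entire solutions to the sigma-2 equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shankar and Yuan that semiconvex entire solutions to the sigma-2 equation are quadratic. The only elliptic theory it needs is that of linear equations in divergence form.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we give a short proof of the rigidity theorem of Shankar and Yuan [SY2] for the equation
\[
\sigma_2(D^2u)=\sum_{1\le i<j\le n}\lambda_i\lambda_j=1
\]
in $\R^n$, $n\ge2$, where $\lambda_1\ge\dots\ge\lambda_n$ denote the eigenvalues of $D^2u$.

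\begin{theorem}\label{thm}
Suppose that $u\in C^\infty(\R^n)$ solves $\sigma_2(D^2u)=1$ and that $D^2u\ge-KI$ for some $K>0$. Then $u$ is a quadratic polynomial.
\end{theorem}

For $n=2$ this is J\"orgens' theorem. Yuan [Y] proved it for $n=3$, and Chang and Yuan [ChY] for all $n$ when $K<\sqrt{2/[n(n-1)]}$. Warren's examples [W] show that the lower bound on the Hessian cannot be dropped. The recent interior estimate of Li and Wu [LW] needs no such bound, but its Liouville consequence assumes quadratic growth.

We know of two earlier proofs of the full theorem. Both pass to the Legendre-Lewy transform $w$ of $u$, which has bounded Hessian and solves a uniformly elliptic equation that is neither convex nor concave. Both then apply the Krylov-Safonov weak Harnack inequality to a supersolution coming from a Jacobi inequality. Shankar and Yuan go on to solve a Dirichlet problem for a concave Hessian quotient, approximate $w$ by a quadratic through the ABP and Evans-Krylov estimates, and run the iteration of Caffarelli and Yuan [CaY]. Qiu, Yan, Zhou, and Zhu [QYZZ], who treat a whole family of Hessian quotients, use Evans-Krylov when $D^2u$ is bounded. Otherwise they split a blow-down of $w$, identify it as a viscosity solution of a lower order equation, and apply Savin's small perturbation theorem [S] to an elliptic extension of the transformed operator.

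Our proof builds on these works. The transformed equation and its ellipticity come from [ChY], and the pairing of a trace Jacobi inequality with a weak Harnack inequality from [SY2]. The blow-down with vanishing Hessian determinant and its splitting are as in [QYZZ], where an idea of Ding is acknowledged; degenerate limits of Legendre-Lewy transforms were split earlier in [MSY].

The simplification has two sources. First, the Jacobi inequality follows from one application of the Cauchy-Schwarz inequality (Proposition \ref{jac}). Second, the divergence structure of the equation survives the transform, and it can replace all of the fully nonlinear theory. The equation for $w$ is a linear relation among the minors of $D^2w$, so it passes to weak limits, and a degenerate blow-down is dual to a solution of $\lap v=\mathrm{const}$ (Proposition \ref{flat}). Its linearization is a uniformly elliptic operator in divergence form that annihilates both $Dw$ and the affine functions (Proposition \ref{div}). Caccioppoli's inequality then makes the mean oscillation of $D^2w$ decay from large scales to small ones, by the classical compactness argument of Giusti-Miranda [GM] and Avellaneda-Lin [AL].

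Thus we need neither the Krylov-Safonov, Evans-Krylov, or Savin theorems, nor viscosity solutions, Dirichlet problems, or concavity of Hessian quotients. The deepest result quoted is Moser's weak Harnack inequality. Everything specific to $\sigma_2$ is proved below.

\section{Trace Jacobi inequality and divergence structure under Legendre-Lewy transform}

With $S=\lap u$, the equation reads
\begin{equation}\label{eq}
S^2=2+|D^2u|^2,
\end{equation}
so $S$ has a fixed sign. If $S<0$, then $D^2u\le(n-1)KI$, and we replace $u$ by the semiconvex solution $-u$. Hence we may assume $S\ge\sqrt2$, and then $|\lambda_i|<S$. After increasing $K$ and subtracting an affine function, we also have
\[
D^2u+KI\ge I,\qquad u(0)=0,\qquad Du(0)=0.
\]
Positive constants $c,C$ depend only on $n$ and $K$, and $A\simeq B$ means $cB\le A\le CB$.

The matrix $(F_{ij})=SI-D^2u$ is divergence free, with eigenvalues $f_i=S-\lambda_i>0$. We write
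\[
\lap_F=\sum_{i,j}F_{ij}\partial_{ij}=\sum_{i,j}\partial_i(F_{ij}\partial_j),\qquad
|\nabla_Fv|^2=\sum_{i,j}F_{ij}v_iv_j.
\]
Differentiating \eqref{eq} once and twice in a direction $e$ gives
\begin{gather}
SS_e=\sum_{i,j}u_{ij}u_{ije},\quad\text{that is,}\quad\lap_Fu_e=0,\label{d1}\\
\lap_Fu_{ee}=|D^2u_e|^2-S_e^2\ge0.\label{d2}
\end{gather}
The last inequality follows from \eqref{d1} and $|D^2u|<S$.

\subsection{Trace Jacobi inequality}

Inequalities of the following kind are due to Qiu [Q] for $n=3$ and to Shankar and Yuan [SY1, SY2] in general.

\begin{proposition}\label{jac}
At every point where $S\ge4K$, we have
\[
\lap_FS\ge\frac43\,\frac{|\nabla_FS|^2}{S},\quad\text{or equivalently}\quad\lap_FS^{-1/3}\le0.
\]
\end{proposition}

\begin{proof}
Choose axes that diagonalize $D^2u$ at the point, and put
\[
T_k=u_{kkk}^2+3\sum_{i\ne k}u_{iik}^2,\qquad t_k=\lambda_k/S\in[-1/4,1).
\]
By \eqref{d1}, Cauchy-Schwarz, and $|\lambda|<S$,
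\[
S^2S_k^2=\Big(\sum_i\lambda_iu_{iik}\Big)^2
\le\Big(\lambda_k^2+\frac13\sum_{i\ne k}\lambda_i^2\Big)T_k
\le\frac{1+2t_k^2}{3}\,S^2T_k.
\]
Summing \eqref{d2} over the axes and using $1-t_k=f_k/S$, we get
\[
\lap_FS=|D^3u|^2-|DS|^2\ge\sum_k(T_k-S_k^2)
\ge\sum_k\frac{2(1+t_k)}{1+2t_k^2}\,\frac{f_kS_k^2}{S}.
\]
Finally, $2(1+t)/(1+2t^2)\ge4/3$ is the same as $(1-t)(1+4t)\ge0$.
\end{proof}

\subsection{Divergence structure under Legendre-Lewy transform}

Let $w(y)$ be the Legendre transform of the uniformly convex function $u+K|x|^2/2$. The map $y=Du(x)+Kx$ is a diffeomorphism of $\R^n$ with inverse $x=Dw(y)$, and
\[
w(0)=0,\qquad Dw(0)=0,\qquad 0<D^2w=(D^2u+KI)^{-1}\le I.
\]
The eigenvalues of $D^2w$ are $\mu_i=1/(\lambda_i+K)$. The function $w$ solves $H(D^2w)=0$, where $H$ is the polynomial
\begin{equation}\label{H}
\begin{split}
H(M)&=\det M\,\big[1-\sigma_2(M^{-1}-KI)\big]\\
&=-\sigma_{n-2}(M)+(n-1)K\sigma_{n-1}(M)-\Big[\tbinom n2K^2-1\Big]\sigma_n(M).
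\end{split}
\end{equation}
Let $H_{ij}=\partial H/\partial M_{ij}$ and $\lap_H=\sum_{i,j}\partial_{y_i}\big(H_{ij}(D^2w)\,\partial_{y_j}\big)$. From now on, functions of $x$ are also regarded as functions of $y$.

\begin{proposition}\label{div}
We have $\lap_H=\det D^2w\cdot\lap_F$. In particular, $\lap_H$ annihilates the components of $Dw$ and all affine functions of $y$. Moreover,
\begin{equation}\label{ell}
\mu_2\ge c,\qquad \det D^2w\simeq1/S,\qquad cI\le\big(H_{ij}(D^2w)\big)\le CI.
\end{equation}
\end{proposition}

\begin{proof}
Write $W=D^2w$. The bracket in the first line of \eqref{H} vanishes at $M=W$, so
\[
\big(H_{ij}(W)\big)=\det W\cdot W^{-1}(F_{ij})\,W^{-1}.
\]
Since $D_x=W^{-1}D_y$ and $dx=\det W\,dy$, it follows that
\[
\int\sum_{i,j}F_{ij}\,v_{x_i}\varphi_{x_j}\,dx=\int\sum_{i,j}H_{ij}(W)\,v_{y_i}\varphi_{y_j}\,dy
\]
for smooth $v$ and compactly supported smooth $\varphi$. This gives $\lap_H=\det W\cdot\lap_F$. The functions $w_i=x_i$ and $y_i=u_i+Kx_i$ are annihilated by $\lap_F$, by \eqref{d1}.

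Next, $S/n\le\lambda_1<S$ gives $\mu_1\simeq1/S$. As every $\lambda_i+K$ is positive,
\[
\frac1{\mu_1\mu_2}\le\sigma_2(D^2u+KI)=1+(n-1)KS+\tbinom n2K^2\le CS.
\]
Thus $\mu_i\simeq1$ and $|\lambda_i|\le C$ for $i\ge2$, and $\det W\simeq1/S$. By \eqref{eq},
\[
f_i=\frac{2+\sum_{j\ne i}\lambda_j^2}{S+\lambda_i}.
\]
Hence $f_1\simeq1/S$, while $\lambda_1^2/(2S)\le f_i\le2S$ gives $f_i\simeq S$ for $i\ge2$. So all the eigenvalues $\det W\cdot f_i/\mu_i^2$ of $(H_{ij}(W))$ are $\simeq1$.
\end{proof}

\section{Oscillation decay for the Hessian and rigidity}

All balls and integrals below are in the $y$ variables, and the balls are centered at the origin. We use three textbook facts. In the first two, $L=\sum\partial_i(a_{ij}\partial_j)$ with $cI\le(a_{ij})\le CI$.

\smallskip
\noindent\emph{Weak Harnack inequality} [GT, Theorem 8.18]. If $v\ge0$ and $Lv\le0$ in $B_{4R}$, then $\fint_{B_{2R}}v\le C\inf_{B_R}v$. Consequently, if $v$ is bounded below and $Lv\le0$ in $\R^n$, then
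\begin{equation}\label{wh}
\fint_{B_R}\Big(v-\inf_{\R^n}v\Big)\to0\quad\text{as }R\to\infty.
\end{equation}

\noindent\emph{Caccioppoli's inequality.} If $Lv=0$ in $B_{2r}$, then $\fint_{B_r}|Dv|^2\le Cr^{-2}\fint_{B_{2r}}v^2$.

\smallskip
\noindent\emph{Weak continuity of determinants} [E, Section 8.2.4]. If uniformly Lipschitz maps $X_k:\R^n\to\R^n$ converge locally uniformly to $X$, then $\det DX_k\to\det DX$ as distributions. Applying this to $X_k(y)+ty$ and comparing powers of $t$ gives the same for each $\sigma_j(DX_k)$.

\smallskip
Given radii $R_k\to\infty$, set
\[
w_k(y)=R_k^{-2}w(R_ky),\qquad L_k=\sum_{i,j}\partial_i\big(H_{ij}(D^2w_k)\,\partial_j\big).
\]
Since $D^2w_k(y)=D^2w(R_ky)$, Proposition \ref{div} shows that the $L_k$ are uniformly elliptic and that
\begin{equation}\label{lin}
L_k(Dw_k-\ell)=0\quad\text{for every affine map }\ell:\R^n\to\R^n.
\end{equation}

\begin{proposition}\label{flat}
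For any $R_k\to\infty$, a subsequence of $D^2w_k$ converges in $L^2(B_1)$ to a constant matrix.
\end{proposition}

\begin{proof}
\emph{Case 1: $S$ is bounded.} By \eqref{d2}, each $u_{ee}$ is a bounded subsolution of $\lap_H$. So \eqref{wh}, applied to $-u_{ee}$, gives $\fint_{B_R}|u_{ee}-\sup u_{ee}|\to0$. By polarization, $\fint_{B_R}|D^2u-Q|\to0$ for a constant matrix $Q$, and $Q+KI\ge I$. Inversion is bounded and Lipschitz on the symmetric matrices that are $\ge I$. Therefore $D^2w_k\to(Q+KI)^{-1}$ in $L^2(B_1)$.

\smallskip
\emph{Case 2: $S$ is unbounded.}

\emph{Step 1. The blow-down is degenerate.} Fix a smooth, concave, nondecreasing function $\Phi$ on $[0,\infty)$ that equals $t$ near $t=0$ and is constant for $t\ge(4K)^{-1/3}$. By Propositions \ref{jac} and \ref{div}, the function $a=\Phi(S^{-1/3})$ satisfies
\[
\lap_Ha\le0\ \text{ in }\R^n,\qquad a\ge\Phi(1)S^{-1/3}\ge c\det D^2w,\qquad\inf a=0.
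\]
By \eqref{wh}, $\det D^2w_k\to0$ in $L^1_{\rm loc}(\R^n)$. Because $0<D^2w_k\le I$, a subsequence of $w_k$ converges in $C^1_{\rm loc}$ to a convex function $w_\infty\in C^{1,1}(\R^n)$. Weak continuity and \eqref{H} give
\begin{equation}\label{lim}
\det D^2w_\infty=0,\qquad\sigma_{n-2}(D^2w_\infty)=(n-1)K\sigma_{n-1}(D^2w_\infty)\quad\text{a.e.}
\end{equation}

\emph{Step 2. It depends on $n-1$ variables.} By the area formula, the set $Y=Dw_\infty(\R^n)$ has measure zero. Suppose $Y$ contained the vertices $p_0,\dots,p_n$ of a nondegenerate simplex. By convexity, $w_\infty(y)-\max_jp_j\cdot y$ is bounded below. For each $p$ interior to the simplex, $w_\infty(y)-p\cdot y$ would then tend to $+\infty$ at infinity and attain a minimum. This puts all such $p$ in $Y$, which is impossible. So $Y$ lies in a hyperplane, and this hyperplane contains $Dw_\infty(0)=0$. After a rotation, $w_\infty(y)=v(y_2,\dots,y_n)$.

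\emph{Step 3. It is quadratic.} By \eqref{ell}, the trace of $D^2w_k$ on any two-plane is at least $\mu_1+\mu_2\ge c$. This linear inequality passes to the limit, and planes containing the $y_1$-axis give $cI\le D^2v\le I$. Thus $Dv$ is a bi-Lipschitz map of $\R^{n-1}$ onto itself. Its inverse is $Dv^*$, where $v^*$ is the Legendre transform of $v$. By \eqref{lim}, at almost every pair of corresponding points,
\[
\lap v^*=\operatorname{tr}\,(D^2v)^{-1}=\frac{\sigma_{n-2}(D^2v)}{\sigma_{n-1}(D^2v)}=(n-1)K.
\]
The second derivatives of $v^*\in C^{1,1}(\R^{n-1})$ are therefore bounded harmonic functions, hence constants. So $Dw_\infty$ is linear. Since $Dw_k-Dw_\infty\to0$ uniformly on $B_2$, \eqref{lin} and Caccioppoli's inequality give $D^2w_k\to D^2w_\infty$ in $L^2(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Define
\[
E(R)=\min_M\Big(\fint_{B_R}|D^2w-M|^2\Big)^{1/2}\le\sqrt n,
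\]
where $M$ runs over the constant $n\times n$ matrices. We claim that, for a small $\theta=\theta(n,K)\in(0,1/4)$,
\begin{equation}\label{decay}
E(\theta R)\le\tfrac12E(R)\quad\text{for all large }R.
\end{equation}
Otherwise $E(\theta R_k)>E(R_k)/2$ for some $R_k\to\infty$, and in particular $E(R_k)>0$. By Proposition \ref{flat}, we may assume that the coefficients of $L_k$ converge in $L^2(B_1)$ to constants, which obey the bounds in \eqref{ell}. Set
\[
V_k=\frac{Dw_k-\ell_k}{E(R_k)},
\]
with the affine map $\ell_k$ chosen so that $V_k$ and $DV_k$ have mean zero on $B_1$. Then $L_kV_k=0$ and $\fint_{B_1}|DV_k|^2=1$. By Poincar\'e and Rellich, a subsequence converges to some $V$, strongly in $L^2(B_1)$ and weakly in $W^{1,2}(B_1)$. The limit solves an elliptic equation with constant coefficients, so $|D^2V|\le C$ in $B_{1/2}$. Its first order Taylor polynomial $\ell$ at the origin thus satisfies $|V-\ell|\le C\theta^2$ in $B_{2\theta}$. By \eqref{lin}, Caccioppoli's inequality applies to $V_k-\ell$, and
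\[
\frac14<\frac{E(\theta R_k)^2}{E(R_k)^2}\le\fint_{B_\theta}|D(V_k-\ell)|^2
\le\frac C{\theta^2}\fint_{B_{2\theta}}|V_k-\ell|^2\le C\theta^2+o(1)
\]
as $k\to\infty$. The constant $C$ does not depend on $\theta$, so this is a contradiction for small $\theta$. This proves \eqref{decay}.

For every large $R$, iterating \eqref{decay} gives
\[
E(R)\le2^{-m}E(\theta^{-m}R)\le2^{-m}\sqrt n\longrightarrow0\quad\text{as }m\to\infty.
\]
Hence $D^2w$ is constant on $\R^n$, and $u$ is a quadratic polynomial.
\end{proof}

\end{document}
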